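\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda_1^s}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Evolution by the fractional first eigenvalue]{A short proof of well-posedness and decay for the evolution by the fractional first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the Dirichlet problem for $u_t=\La u$ is well posed and that its solutions converge exponentially fast to the steady state. Here $\La$ is the infimum over all directions of the one-dimensional fractional Laplacians. These results are due to Barrios, Del Pezzo, Quaas and Rossi. Our proof rests on one explicit barrier and uses no elliptic theory: the stationary problem is solved as a consequence. It works in every bounded strictly convex domain, smooth or not, and for all bounded continuous data.

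\smallskip

\noindent\textbf{2020 AMS Subj. Class.} 35K55, 35D40, 35R11
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the theory of the evolution equation driven by the operator
\[
\La u(x)\coloneqq\inf_{\theta\in\mathbb{S}^{N-1}}\I_\theta u(x),
\qquad
\I_\theta u(x)\coloneqq\pv\int_{\R}\frac{u(x+\tau\theta)-u(x)}{|\tau|^{1+2s}}\,d\tau,
\]
where $s\in(0,1)$ and $N\ge2$.

This operator is a non-local analogue of the smallest eigenvalue of the Hessian. Del Pezzo, Quaas and Rossi \cite{DQR} showed that $\La u\ge0$ characterizes a fractional notion of convexity, and that the Dirichlet problem for $\La u=0$ gives the $s$-convex envelope of the exterior datum. The operator is also one of the fractional truncated Laplacians of \cite{BGT,BGS}. For the local theory see \cite{BGI,BGI2} and, in the parabolic case, \cite{BER}.

\medskip

We consider the problem
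\begin{equation}\label{ev}
\begin{cases}
u_t=\La u&\text{in }\Omega\times(0,\infty),\\
u=g&\text{in }(\R^N\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^N.
\end{cases}
\end{equation}
Throughout, $\Omega\subset B_R(0)$ is a \emph{strictly convex} domain, meaning that it is open and convex and that $\partial\Omega$ contains no segment. The data satisfy
\begin{equation}\label{data}
u_0\in\mathcal{C}(\R^N)\cap L^\infty(\R^N),\qquad u_0=g\ \text{ in }\R^N\setminus\Omega.
\end{equation}
Barrios, Del Pezzo, Quaas and Rossi \cite[Theorem 1.1]{BDQR} proved the following theorem under two further assumptions, which we do not need: $\partial\Omega$ is $\mathcal{C}^2$ with positive principal curvatures, and $\La u_0\in L^\infty(\Omega)$.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and assume \eqref{data}. Then \eqref{ev} has a unique viscosity solution. Moreover, $\underline u\le\overline u$ for every subsolution $\underline u$ and every supersolution $\overline u$ of \eqref{ev}.
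\end{theorem}

The behavior for large times involves the eigenvalue problem
\begin{equation}\label{eig}
-\La\varphi_1=\mu_1\varphi_1\ \text{ in }\Omega,\qquad
\varphi_1<0\ \text{ in }\Omega,\qquad
\varphi_1=0\ \text{ in }\R^N\setminus\Omega.
\end{equation}

\begin{theorem}\label{eigen}
Let $s>1/2$. There is exactly one $\mu_1>0$ for which \eqref{eig} has a viscosity solution $\varphi_1\in\mathcal{C}(\R^N)$.
\end{theorem}

For smooth domains with positive curvatures, existence was proved in \cite{BGS} and \cite[Theorem 3.1]{BDQR}. Our last statement contains \cite[Theorem 1.3]{BDQR}, where $s>1/2$ is assumed throughout.

\begin{theorem}\label{decay}
Let $s\in(0,1)$, assume \eqref{data}, and let $u$ be the solution of \eqref{ev}.
\begin{enumerate}[\rm(i)]
\item There is a unique viscosity solution $z$ of $\La z=0$ in $\Omega$ with $z=g$ in $\R^N\setminus\Omega$, and
\[
\|u(\cdot,t)-z\|_\infty\le2\|u_0-z\|_\infty\,e^{-\kappa t},
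\qquad\kappa\coloneqq\frac{\pi}{(2R)^{2s}\sin\pi s}.
\]
\item If $g\equiv0$, then for every $\mu>0$
\[
u(x,t)\le\|u_0\|_\infty\,e^{\mu R^2}e^{-\mu^sHt},
\qquad H\coloneqq\int_\R\frac{1-e^{-\tau^2}}{|\tau|^{1+2s}}\,d\tau.
\]
\item If $s>1/2$ and $u_0$ has compact support in $\Omega$, then $u(x,t)\ge-Ce^{-\mu_1t}$ for some $C>0$.
\end{enumerate}
\end{theorem}

In \cite{BDQR}, comparison is proved by splitting each integral into three parts and passing to the limit in them with the help of the convexity of $\Omega$. The barriers for existence are elliptic solutions taken from \cite{DQR}, and so depend on the analysis of boundary values made there. Convergence to $z$ is deduced from eigenfunctions of a larger domain, which require a H\"older estimate up to the boundary and a non-linear Krein--Rutman theorem.

Three changes remove this machinery. First, we evaluate the operator on the solution itself, and not on a modification of it by a test function. Comparison then reduces to an inequality between second differences, with no limit under the integral sign and no geometry. Second, if $B$ is a ball, there is an explicit function $\rho_B$ with $\I_\theta\rho_B=-1$ in $B$ for all $\theta$. The single barrier $(1-e^{-kt})\rho_B$ enforces both the initial and the exterior condition. Third, $e^{-\kappa t}\rho_B$ gives exponential contraction, so the stationary theory follows from the parabolic one. The H\"older estimate \cite[Theorem 1.2]{BDQR} is neither used nor reproved here.

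Several ingredients are borrowed. The closest work is that of Birindelli, Galise and Schiera \cite{BGS} on the elliptic problem with zero exterior datum in uniformly convex domains. Semicontinuity through Fatou's lemma, comparison through a common shift of the doubled variables, and the use of $\rho_B$ as a barrier all appear there. The formula for $\rho_B$ is Getoor's \cite{G}. Pointwise evaluation at contact points goes back to Caffarelli and Silvestre \cite[Lemma 3.3]{CS}, and we use Perron's method in the form due to Ishii \cite{I,CIL}. Comparison with powers of $|x-y|$ is used in \cite{BGI,BGS,BDQR}, and the perturbation in the proof of Theorem \ref{eigen} is a classical device of Krein--Rutman theory (see \cite{M}). The barriers in parts (ii) and (iii) of Theorem \ref{decay} are those of \cite{BDQR}. Everything we take from these works is proved below.

\medskip

Section \ref{sect-visc} contains the definitions and the barrier. In Section \ref{sect-evol} we prove Theorem \ref{main} and parts (i) and (ii) of Theorem \ref{decay}. Section \ref{sect-eigen} is needed only for Theorem \ref{eigen} and part (iii).

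\medskip

We write $X=\R^N\times[0,\infty)$, $Q=\Omega\times(0,\infty)$ and $\Gamma=X\setminus Q$, so the side conditions in \eqref{ev} say that $u=u_0$ on $\Gamma$. The upper and lower semicontinuous envelopes of $u$ are $u^*$ and $u_*$.

\section{Viscosity solutions and barriers}\label{sect-visc}

With the eigenvalue problem in mind, we allow a source $f\in\mathcal{C}(\overline\Omega)$:
\begin{equation}\label{eq}
u_t=\La u+f(x)\quad\text{in }Q.
\end{equation}
For $P=(x,t)$ put $\delta u(P;h)\coloneqq u(x+h,t)+u(x-h,t)-2u(x,t)$, so that
\[
\I_\theta u(P)=\int_0^\infty\frac{\delta u(P;\tau\theta)}{\tau^{1+2s}}\,d\tau.
\]
A function $\varphi$, smooth near $P\in Q$, \emph{touches $u$ from above at $P$} if $u\le\varphi$ near $P$ and $u(P)=\varphi(P)$. If $u$ is bounded and Borel, this implies $\delta u(P;h)\le C\min\{|h|^2,1\}$. Hence $\I_\theta u(P)$ and $\La u(P)$ are well defined in $[-\infty,\infty)$. Touching from below is symmetric.

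A bounded upper semicontinuous $u\colon X\to\R$ is a \emph{subsolution} of \eqref{eq} if
\[
\varphi_t(P)\le\La u(P)+f(x)
\]
whenever $\varphi$ touches $u$ from above at $P=(x,t)\in Q$. A \emph{supersolution} is bounded and lower semicontinuous, and satisfies the opposite inequality when touched from below. A \emph{solution} is both. For \eqref{ev} we take $f=0$ and require also $u\le u_0$ (respectively $u\ge u_0$) on $\Gamma$. Remark \ref{equiv} shows that this is equivalent to the definition in \cite{BDQR}.

All our limits of non-local terms are covered by the next lemma.

\begin{lemma}\label{fatou}
Let $u$ be bounded and upper semicontinuous, and let $\varphi$ touch $u$ from above at $P$. Let $V\subset Q$ be a closed ball centered at $P$ on which $\varphi$ is smooth. Suppose that bounded Borel functions $u_n$ and points $P_n\to P$ satisfy:
\begin{enumerate}[\rm(a)]
\item $u_n-\varphi$ attains its maximum over $V$ at $P_n$, and $u_n(P_n)\to u(P)$;
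\item outside any given neighborhood of $P$, we have $u_n\le u$ for all large $n$.
\end{enumerate}
Then $\limsup_n\La u_n(P_n)\le\La u(P)$. The dual statement also holds: with lower semicontinuity, touching from below, minima and $u_n\ge u$, we get $\liminf_n\La u_n(P_n)\ge\La u(P)$.
\end{lemma}

\begin{proof}
For large $n$, (a) and (b) give $\delta u_n(P_n;h)\le C\min\{|h|^2,1\}$ with $C$ independent of $n$. If $\theta_n\to\theta$ and $\tau>0$, then (a), (b) and semicontinuity give $\limsup_n\delta u_n(P_n;\tau\theta_n)\le\delta u(P;\tau\theta)$. By Fatou's lemma,
\[
\limsup_n\I_{\theta_n}u_n(P_n)\le\I_\theta u(P).
\]
Take $\theta_n=\theta$ and minimize in $\theta$. In the dual case we obtain in the same way $\liminf_n\I_{\theta_n}u_n(P_n)\ge\I_\theta u(P)\ge\La u(P)$. We apply this along convergent subsequences of directions with $\I_{\theta_n}u_n(P_n)\le\La u_n(P_n)+1/n$.
\end{proof}

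\begin{remark}\label{equiv}
The definition in \cite{BDQR} has $\La u^r(P)$ in place of $\La u(P)$. Here $u^r$ equals $\varphi$ in a cylinder $B_r(x)\times(t-r,t+r)\subset Q$ in which $\varphi$ touches $u$, and equals $u$ elsewhere. For touching from above we have $\La u(P)\le\La u^r(P)$, so our inequality implies theirs. The converse is Lemma \ref{fatou} with $u_n=u^{1/n}$ and $P_n=P$. Supersolutions are treated in the same way.
\end{remark}

\begin{lemma}\label{sup}
If a family $\mathcal{S}$ of subsolutions of \eqref{eq} has a bounded supremum, then $(\sup\mathcal{S})^*$ is a subsolution. Dually, if a family of supersolutions has a bounded infimum, then the lower envelope of that infimum is a supersolution.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $u=(\sup\mathcal{S})^*$ from above at $P$. Adding $|\cdot-P|^2$ to $\varphi$ does not change $\varphi_t(P)$, so we may assume $u\le\varphi-|\cdot-P|^2$ on a closed ball $V\subset Q$ centered at $P$. Choose $u_n\in\mathcal{S}$ and $P_n'\to P$ with $u_n(P_n')\to u(P)$, and let $P_n=(x_n,t_n)$ maximize $u_n-\varphi$ over $V$. Then
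\[
o(1)=(u_n-\varphi)(P_n')\le(u_n-\varphi)(P_n)\le-|P_n-P|^2.
\]
Thus $P_n\to P$ and $u_n(P_n)\to u(P)$. Lemma \ref{fatou} now lets us pass to the limit in $\varphi_t(P_n)\le\La u_n(P_n)+f(x_n)$. The dual proof is identical.
\end{proof}

We turn to the barrier. For an open ball $B$ with center $c$ and radius $\ell$, let
\[
\rho_B(x)\coloneqq\frac{\sin\pi s}{\pi}\,\bigl(\ell^2-|x-c|^2\bigr)_+^s.
\]

\begin{lemma}\label{getoor}
We have $\I_\theta\rho_B=-1$ in $B$ for every $\theta\in\mathbb{S}^{N-1}$.
\end{lemma}

\begin{proof}
On a line that meets $B$, the function $(\ell^2-|x-c|^2)_+^s$ is a translate of $a^{2s}w(\cdot/a)$ for some $a>0$, where $w(y)=(1-y^2)_+^s$. By scaling, it suffices to check Getoor's one-dimensional formula $\I w(x)=-\pi/\sin\pi s$ for $|x|<1$. Integrate by parts, then substitute $y=\frac{x+r}{1+xr}$ and $\sigma=\frac{(1-x^2)r^2}{1-r^2}$:
\begin{align*}
\I w(x)&=-\pv\int_{-1}^1\frac{y\,\sgn(y-x)\,dy}{(1-y^2)^{1-s}|y-x|^{2s}}
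=\frac{-1}{(1-x^2)^{s}}\,\pv\int_{-1}^1\frac{x+r}{1+xr}\,\frac{\sgn r\,dr}{(1-r^2)^{1-s}|r|^{2s}}\\
&=-(1-x^2)^{1-s}\int_0^1\frac{2r^{1-2s}(1-r^2)^{s-1}}{1-x^2r^2}\,dr
=-\int_0^\infty\frac{\sigma^{-s}\,d\sigma}{1+\sigma}=-\frac{\pi}{\sin\pi s}.
\end{align*}
The first substitution preserves the principal value: an excluded interval of length $2\varepsilon$ stays symmetric up to $O(\varepsilon^2)$, and the integrand is $O(\varepsilon^{-2s})$ near its ends.
\end{proof}

The following lemma is the only place where the proof of Theorem \ref{main} uses the shape of $\Omega$.

\begin{lemma}\label{barrier}
Let $P_0=(x_0,t_0)\in\Gamma$ and $\eta>0$. There are a continuous subsolution $w^-$ and a continuous supersolution $w^+$ of \eqref{eq} such that $w^-\le u_0\le w^+$ in $X$ and $|w^\pm(P_0)-u_0(x_0)|\le2\eta$.
\end{lemma}

\begin{proof}
Let $q(x)=1-e^{-|x-x_0|^2}$. By \eqref{data} there is $A>0$ with $|u_0-u_0(x_0)|\le\eta+Aq$ in $\R^N$. Since $q$ and $D^2q$ are bounded, $M\coloneqq\|f\|_\infty+A\sup_\theta\|\I_\theta q\|_\infty$ is finite. Given an open ball $B\supset\overline\Omega$, put $k=1/\min_{\overline\Omega}\rho_B$ and
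\[
b(x,t)\coloneqq(1-e^{-kt})\rho_B(x),\qquad w^\pm\coloneqq u_0(x_0)\pm(\eta+Aq+Mb).
\]
By Lemma \ref{getoor}, in $Q$ and for every $\theta$,
\[
b_t-\I_\theta b=k\rho_B\,e^{-kt}+1-e^{-kt}\ge1.
\]
So $w^-$ and $w^+$ are a classical subsolution and supersolution, and $w^-\le u_0\le w^+$. It remains to choose $B$ so that $Mb(P_0)\le\eta$.

If $t_0=0$, any $B$ will do. Otherwise $x_0\notin\Omega$, and we take $x_0$ as the origin. By strict convexity, a separating or supporting hyperplane provides a vector $e$ with $e\cdot x>0$ on $\overline\Omega\setminus\{0\}$. Fix $\sigma>0$ and consider the open balls
\[
\{x\colon|x|^2<\sigma+2j\,e\cdot x\},\qquad j=1,2,\dots
\]
Their intersections with the compact set $\overline\Omega$ increase and cover it. Hence one of these balls, $B$, contains $\overline\Omega$. Since $\rho_B(0)\le\sigma^s$, it is enough to take $\sigma$ small.
\end{proof}

\section{Evolution problem}\label{sect-evol}

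We begin with comparison, which holds in any bounded open set.

\begin{proposition}\label{comp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}. If $u\le v$ on $\Gamma$, then $u\le v$ in $X$.
\end{proposition}

\begin{proof}
Otherwise $u-v-\varepsilon t$ takes a value $m>0$ in $Q$, for some $\varepsilon>0$. Fix $\ell>0$ and let $D=\overline{B_{R+\ell}(0)}$. Let $P_n=(x_n,t_n)$ and $P_n'=(y_n,r_n)$ maximize
\[
u(x,t)-v(y,r)-\varepsilon t-n\bigl(|x-y|^2+|t-r|^2\bigr)
\]
over $(D\times[0,\infty))^2$. The maximum is at least $m$ and $u,v$ are bounded, so $t_n$ is bounded and $P_n-P_n'\to0$. Along a subsequence, $P_n$ and $P_n'$ converge to a point where, by semicontinuity, $u-v\ge m$. This point lies in $Q$, and hence so do $P_n$ and $P_n'$ for large $n$. Freezing one pair of variables at a time gives test functions for $u$ and $v$, and therefore
\[
\varepsilon+2n(t_n-r_n)\le\La u(P_n)+f(x_n),\qquad
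2n(t_n-r_n)\ge\La v(P_n')+f(y_n).
\]
In particular, both non-local terms are finite.

If $|h|\le\ell$, shifting $x_n$ and $y_n$ together by $\pm h$ keeps them in $D$ and does not change the penalization. So $\delta u(P_n;h)\le\delta v(P_n';h)$ by maximality. If $|h|>\ell$, these two second differences differ by at most $4(\|u\|_\infty+\|v\|_\infty)$. Hence $\I_\theta u(P_n)\le\I_\theta v(P_n')+C\ell^{-2s}$ for every $\theta$, with $C$ independent of $n$ and $\ell$. Taking the infimum in $\theta$, we obtain
\[
\varepsilon\le C\ell^{-2s}+f(x_n)-f(y_n).
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives a contradiction.
\end{proof}

\begin{proposition}\label{exist}
Equation \eqref{eq} has a solution with $u=u_0$ on $\Gamma$.
\end{proposition}

\begin{proof}
Let $u$ be the supremum of all subsolutions that are at most $u_0$ on $\Gamma$. By Proposition \ref{comp}, $w^-\le u\le w^+$ for every pair given by Lemma \ref{barrier}. So $u$ is bounded and $u^*=u_*=u_0$ on $\Gamma$. By Lemma \ref{sup}, $u^*$ is a subsolution, and thus $u=u^*$. It suffices to show that $u_*$ is a supersolution, since Proposition \ref{comp} then gives $u=u_*$.

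Let $\varphi$ touch $u_*$ from below at $P=(x,t)\in Q$. We may assume $\varphi\le u_*-|\cdot-P|^2$ on a closed ball $V\subset Q$ centered at $P$. For large $n$ define
\[
u_n\coloneqq\max\{u,\varphi+n^{-2}\}\ \text{ in }V,\qquad u_n\coloneqq u\ \text{ in }X\setminus V.
\]
Then $u_n=u$ outside $B_{1/n}(P)$, so $u_n$ is upper semicontinuous and equals $u_0$ on $\Gamma$. Since $u_*(P)=\varphi(P)$, we have $u_n>u$ somewhere, so $u_n$ is not a subsolution. Hence some $\psi$ touches $u_n$ from above at a point $P_n=(x_n,t_n)\in Q$ where
\begin{equation}\label{fail}
\psi_t(P_n)>\La u_n(P_n)+f(x_n).
\end{equation}
If $u_n(P_n)=u(P_n)$, then $\psi$ touches the subsolution $u$ from above and $\La u(P_n)\le\La u_n(P_n)$, which contradicts \eqref{fail}. Therefore $P_n\in B_{1/n}(P)$ and $u_n(P_n)=\varphi(P_n)+n^{-2}$. It follows that $u_n-\varphi$ attains its minimum over $V$ at $P_n$. Also $\psi-\varphi$ has a local minimum there, so $\psi_t(P_n)=\varphi_t(P_n)$. As $u_n\ge u_*$ and $u_n(P_n)\to u_*(P)$, the dual part of Lemma \ref{fatou} applies to \eqref{fail} and gives $\varphi_t(P)\ge\La u_*(P)+f(x)$.
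\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=0$ in Propositions \ref{comp} and \ref{exist}. Uniqueness follows from comparison.
\end{proof}

We now study large times. A function of $x$ alone is a viscosity subsolution or supersolution of
\begin{equation}\label{stat}
-\La z=f\quad\text{in }\Omega
\end{equation}
exactly when it is one of \eqref{eq}, because every test function has $\varphi_t=0$ at the contact point. Let $\rho\coloneqq\rho_{B_{2R}(0)}$. Then $\kappa=1/\rho(0)$, so $\kappa\rho\le1$ everywhere and $\kappa\rho\ge(3/4)^s\ge1/2$ in $\Omega$. By Lemma \ref{getoor}, for every $a\in\R$,
\begin{equation}\label{shift}
\La(v+a\rho)=\La v-a
\end{equation}
at each point of $Q$ where $v$ is touched by a test function.

\begin{proposition}\label{limit}
Problem \eqref{stat} with $z=g$ in $\R^N\setminus\Omega$ has a unique solution, and its subsolutions lie below its supersolutions. The function $u$ of Proposition \ref{exist} satisfies $\|u(\cdot,t)-z\|_\infty\le2\|u_0-z\|_\infty e^{-\kappa t}$.
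\end{proposition}

\begin{proof}
Let $w$ be a subsolution and $v$ a supersolution of \eqref{eq}. Suppose that $w\le v$ for $x\notin\Omega$, and that $w-v\le M$ at $t=0$, where $M\ge0$. By \eqref{shift} and $\kappa\rho\le1$, the function $v+2M\kappa e^{-\kappa t}\rho$ is a supersolution. It lies above $w$ on $\Gamma$, so Proposition \ref{comp} gives
\begin{equation}\label{contr}
w-v\le2Me^{-\kappa t}\quad\text{in }X.
\end{equation}
For time-independent $w$ and $v$ we let $t\to\infty$, and obtain comparison and uniqueness for \eqref{stat}.

Next, apply \eqref{contr} to $u$ and its time translates, in both orders. For all $h>0$,
\[
|u(x,t+h)-u(x,t)|\le\varepsilon(t)\coloneqq4\|u\|_\infty e^{-\kappa t}.
\]
Hence $u(\cdot,t)$ converges uniformly to a bounded continuous function $z$, equal to $g$ outside $\Omega$, and
\[
z(x)=\sup_{n\in\mathbb{N}}\bigl(u(x,t+n)-\varepsilon(n)\bigr)=\inf_{n\in\mathbb{N}}\bigl(u(x,t+n)+\varepsilon(n)\bigr)
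\quad\text{for }(x,t)\in X.
\]
By Lemma \ref{sup}, $z$ is a solution. The final estimate is \eqref{contr} applied to $u$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}, parts {\rm(i)} and {\rm(ii)}]
Part (i) is Proposition \ref{limit} with $f=0$. For (ii), let
\[
w(x,t)=\|u_0\|_\infty\,e^{\mu(R^2-|x|^2)-\mu^sHt}.
\]
Choosing $\theta$ orthogonal to $x$, we find $\La w\le\I_\theta w=-\mu^sHw=w_t$. Since $w\ge u_0$ on $\Gamma$, comparison gives $u\le w$.
\end{proof}

\section{Eigenvalue problem}\label{sect-eigen}

For $f\in\mathcal{C}(\overline\Omega)$, let $\T f$ be the solution of \eqref{stat} that vanishes outside $\Omega$. By Proposition \ref{limit}, $\T$ is well defined, order preserving and positively homogeneous. It is also continuous in the uniform norm, since \eqref{shift} and comparison give $|\T f-\T\tilde f|\le\|f-\tilde f\|_\infty\,\rho$. Set
\[
\mathcal{K}\coloneqq\{f\in\mathcal{C}(\overline\Omega)\colon-1\le f\le0\}.
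\]

\begin{lemma}\label{smp}
If $f\le0$ and $f\not\equiv0$, then $\T f<0$ in $\Omega$.
\end{lemma}

\begin{proof}
We know that $v=\T f\le0$. If $v(x)=0$ for some $x\in\Omega$, the zero function touches $v$ from above at $x$, so $\I_\theta v(x)\ge-f(x)\ge0$ for all $\theta$. Being continuous and non-positive, $v$ then vanishes on every line through $x$. Thus $v\equiv0$, which forces $f\equiv0$.
\end{proof}

\begin{lemma}\label{compact}
If $s>1/2$, then $\T(\mathcal{K})$ is relatively compact in $\mathcal{C}(\overline\Omega)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,2s-1)$. The substitution $r\mapsto1/r$ on $\{|r|>1\}$ preserves the principal value, as in Lemma \ref{getoor}, and shows that
\[
J\coloneqq\pv\int_\R\frac{|r|^\gamma-1}{|r-1|^{1+2s}}\,dr
=-\int_{-1}^1\frac{(1-|r|^\gamma)(1-|r|^{2s-1-\gamma})}{(1-r)^{1+2s}}\,dr<0.
\]
Let $v_1=\T(-1)$ and $\eta>0$. Since $v_1$ is bounded and uniformly continuous, there is $L>0$ such that
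\begin{equation}\label{mod}
v(x)-v(y)\le\eta+L|x-y|^\gamma\quad\text{for all }x,y\in\R^N
\end{equation}
holds for $v=v_1$. We claim that \eqref{mod} holds with the same $L$ for every $v\in\T(\mathcal{K})$. Since $v_1\le v\le0$, the lemma then follows from the Arzel\`a--Ascoli theorem.

Fix $y$. Inequality \eqref{mod} is true for $x=y$. It is also true for $x\notin\Omega$, where $v(x)-v(y)\le v_1(x)-v_1(y)$. If it failed somewhere, $v-L|\cdot-y|^\gamma$ would therefore attain its maximum over $\R^N$ at some $x\in\Omega\setminus\{y\}$. As $\La v\ge0$ in the viscosity sense, the direction $\theta=(x-y)/|x-y|$ would give
\[
0\le\I_\theta v(x)\le L\,\I_\theta\bigl(|\cdot-y|^\gamma\bigr)(x)=LJ\,|x-y|^{\gamma-2s}<0,
\]
which is absurd.
\end{proof}

We recall Schauder's theorem: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

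\begin{proof}[Proof of Theorem \ref{eigen}]
\emph{Existence.} Let $0<\varepsilon\le1$. For $f\in\mathcal{K}$ we have $\T(f-\varepsilon)\le\varepsilon\T(-1)<0$ in $\Omega$. By Lemma \ref{compact}, Schauder's theorem applies to the self-map $f\mapsto\T(f-\varepsilon)/\|\T(f-\varepsilon)\|_\infty$ of $\mathcal{K}$. It gives $\lambda_\varepsilon>0$ and $\psi_\varepsilon\in\mathcal{K}$ with
\[
\psi_\varepsilon=\lambda_\varepsilon\T(\psi_\varepsilon-\varepsilon),\qquad
\|\psi_\varepsilon\|_\infty=1,\qquad\psi_\varepsilon<0\ \text{ in }\Omega.
\]
Fix $h\in\mathcal{K}\setminus\{0\}$ with compact support in $\Omega$. By Lemma \ref{smp}, $M\T h\le h$ for some $M>0$. Let $a>0$ be the largest number with $\psi_\varepsilon\le ah$. Then
\[
\psi_\varepsilon\le\lambda_\varepsilon\T(ah)\le(\lambda_\varepsilon/M)\,ah,
\]
so $\lambda_\varepsilon\le M$. By Lemma \ref{compact}, $\lambda_\varepsilon\to\mu_1$ and $\psi_\varepsilon\to\varphi_1$ uniformly along some sequence $\varepsilon\to0$. In the limit, $\varphi_1=\mu_1\T\varphi_1$ and $\|\varphi_1\|_\infty=1$. Hence $\mu_1>0$, and $\varphi_1<0$ in $\Omega$ by Lemma \ref{smp}.

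Observe that $w=e^{-\mu_1t}\varphi_1$ solves $w_t=\La w$ in $Q$. Indeed, if $\psi$ touches $w$ at $(x,t)$, then $\psi_t=-\mu_1w$ at that point, and $e^{\mu_1t}\psi(\cdot,t)$ touches $\varphi_1$ at $x$.

\emph{Uniqueness.} Let $(\mu,\varphi)$ be another pair satisfying \eqref{eig} with $\mu>0$, and take the origin in $\Omega$. For $\ell>1$, the function $\varphi_1(\cdot/\ell)$ is non-positive, is negative on $\overline\Omega$, and solves the eigenvalue equation in $\Omega$ with eigenvalue $\ell^{-2s}\mu_1$. For large $C$, Proposition \ref{comp} gives
\[
Ce^{-\ell^{-2s}\mu_1t}\varphi_1(x/\ell)\le e^{-\mu t}\varphi(x)<0\quad\text{in }Q.
\]
Letting $t\to\infty$ and then $\ell\to1$, we get $\mu\ge\mu_1$. By symmetry, $\mu=\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}, part {\rm(iii)}]
Since $u_0$ has compact support in $\Omega$, we have $C\varphi_1\le u_0$ in $\R^N$ for large $C$. By Proposition \ref{comp}, $u\ge Ce^{-\mu_1t}\varphi_1\ge-C\|\varphi_1\|_\infty e^{-\mu_1t}$.
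\end{proof}

\end{document}
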